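# A short proof of the motivic Adams vanishing line of slope 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillou and Isaksen proved that multiplication by $h_1$ on the cohomology of the $\mathbb C$-motivic Steenrod algebra is an isomorphism above a line of slope $1/2$. We derive their theorem, with its sharp constants, directly from the coproduct of the dual Steenrod algebra. The proof uses two elementary filtrations and long exact sequences. It needs no Ext chart, no spectral sequence and no earlier vanishing theorem.

## 1. Introduction

Let $A$ be the mod 2 motivic Steenrod algebra over $\mathbb C$, with coefficient ring $\mathbb M_2=\mathbb F_2[\tau]$. Grade $\operatorname{Ext}_A=\operatorname{Ext}_A(\mathbb M_2,\mathbb M_2)$ by stem $s$, Adams filtration $f$ and weight $w$.

**Theorem** (Guillou–Isaksen [GI, Theorem 1.1]). *Let $s>0$. The map*
$$h_1\colon \operatorname{Ext}_A^{s,f,w}\longrightarrow \operatorname{Ext}_A^{s+1,f+1,w+1}$$
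*is an isomorphism if $f\ge \frac12s+2$, and a surjection if $f\ge\frac12s+\frac12$.*

Both constants are optimal, as observed in [GI].

### Previous proofs

The proof in [GI] adapts Adams's proof of the classical vanishing theorem [Ad], by an induction that raises $f$ by four at a time. It requires:

- a freeness criterion in terms of motivic Margolis homology;
- the freeness of $A$ over $A(1)$;
- an auxiliary module $\widetilde A$ and a periodic resolution of it;
- low-dimensional Ext charts;
- the calculation of the first four stages of a resolution of $A(0)$.

Heard and Krause [HK] gave a conceptual explanation of the slope. They adapt the Miller–Wilkerson vanishing theorem [MW] to $A/\tau$ and apply the $\tau$-Bockstein spectral sequence. Their theorem is much more general, but it does not specify the intercept.

Guillou and Isaksen also suggest an approach through the methods of Andrews and Miller, without carrying it out. The localization range in [AM, §4] rests on the classical vanishing theorem. To my knowledge, [GI] contains the only published proof with the sharp constants.

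### What is new

The contribution of this note is a proof of the full theorem that uses none of the ingredients above. Let $\Gamma$ be the dual of $A$, and let $Y\subset\Gamma$ be the span of $1,\tau_0,\xi_1,\tau_0\xi_1$. The key observation is:

> The comodule $\Gamma/Y$ is filtered by copies of $Y$ itself, each suspended at least three times.

A single dimension shift then gives a vanishing line of slope $1/2$ for $Y$. The induction raises $f$ by one at a time and starts from the trivial case $f=0$, so no low-dimensional calculation is needed.

Dimension shifting, and the removal of the $h_0$-tower using $A/\!/A(0)$, go back to Adams and are also used in [GI] and [AM]. Studying $h_1$ through its cofiber is as in [GI] and [HK]. The comodule $Y$ is the motivic version of the homology of the complex $C2\wedge C\eta$ of Davis and Mahowald [DM]. Filtering by reweighted monomials is in the spirit of May [Ma]. No result from these papers is assumed in the proof.

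## 2. Setup

Write $k=\mathbb M_2$, and take tensor products over $k$. We omit the weight, so "degree" means topological degree and $k$ lies in degree $0$. Since $h_1$ is homogeneous, it suffices to prove the theorem after summing over all weights.

The only motivic input is Voevodsky's description of the dual Hopf algebra [V1, Theorem 12.6 and Lemma 12.11], [V2]:
$$\Gamma=k[\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_i^2=\tau\xi_{i+1}),\qquad |\tau_i|=2^{i+1}-1,\quad |\xi_i|=2^{i+1}-2.$$
With $\xi_0=1$, the coproduct is
$$\Delta\xi_n=\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\xi_i,\qquad 
\Delta\tau_n=\tau_n\otimes1+\sum_{i=0}^n\xi_{n-i}^{2^i}\otimes\tau_i.\tag{1}$$
A *monomial* is a product of the $\xi_i$ and $\tau_i$ in which no $\tau_i$ is repeated. The monomials form a $k$-basis of $\Gamma$.

All comodules are graded right $\Gamma$-comodules that are free over $k$. Let $\overline\Gamma$ be the augmentation ideal of $\Gamma$. Write $H^{s,f}(M)$ for the cohomology of the cobar complex $M\otimes\overline\Gamma^{\otimes *}$ in cohomological degree $f$ and internal degree $s+f$. The cobar complex of $k$ is dual to the bar complex of $A$, so $H^{s,f}(k)=\operatorname{Ext}_A^{s,f}$. We use the following formal properties (see [Ra, Appendix A1.2] for background).

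- $H^{s,f}(\Sigma^dM)=H^{s-d,f}(M)$, and $H^{s,0}(M)$ is contained in the degree $s$ part of $M$.
- $H(\Gamma)=k$, concentrated in $(s,f)=(0,0)$.
- $H$ commutes with direct sums and increasing unions.
- A short exact sequence $0\to M'\to M\to M''\to0$ gives a long exact sequence of $H(k)$-modules, with connecting maps $H^{s,f}(M'')\to H^{s-1,f+1}(M')$.

**Definition.** A comodule $M$ is *built from $N$ in degrees $\ge d$* if it is the union of subcomodules $0=M_0\subset M_1\subset\cdots$ such that each $M_{j+1}/M_j$ is a direct sum of comodules $\Sigma^eN$ with $e\ge d$.

In that case $M\otimes V$ is built from $N\otimes V$ in degrees $\ge d$, for any comodule $V$. The formal properties also give, for fixed $f$ and $c$,
$$H^{s,f}(N)=0\ \text{ for all } s<c\quad\Longrightarrow\quad H^{s,f}(M)=0\ \text{ for all } s<c+d.\tag{2}$$

## 3. Two filtrations

By (1), the following are subcomodules of $\Gamma$:
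$$E=k\{1,\tau_0\},\qquad C=k\{1,\xi_1\},\qquad L=k\{\text{monomials not involving }\tau_0\}.$$
Also $L$ is a subalgebra, and multiplication is an isomorphism of comodules
$$L\otimes E\cong\Gamma.\tag{3}$$
It identifies $C\otimes E$ with $Y$.

**Lemma 1.** *$L/C$ is built from $C$ in degrees $\ge3$.*

*Proof.* Define the *size* of a monomial of $L$ in the same way as its degree, but with $\xi_1$ counted as $\frac12$ instead of $2$. Call the monomial *even* if its exponent of $\xi_1$ is even, or equivalently if its size is an integer.

For each integer $n\ge1$, let $F_n\subset L$ be the span of the monomials of size less than $n$. Then $F_1=C$ and $\bigcup F_n=L$. The quotient $F_{n+1}/F_n$ has a basis consisting of the pairs $m,\ m\xi_1$, where $m$ is even of size $n$.

For such an $m$, we claim that
$$\Delta m=m\otimes1+(\text{terms whose left factor has size}\le n-1).$$
This is clear for $m=\xi_1^2$, which is primitive. It holds for $m=\tau_i$ with $i\ge1$ and for $m=\xi_i$ with $i\ge2$, because their size equals their degree and the other left factors in (1) have smaller degree. Every even monomial is a product of these elements with no $\tau_i$ repeated. When we multiply their coproducts, (1) shows that no $\tau_i$ is repeated in any left factor either. So sizes add, and the claim follows.

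Since $\xi_1$ is primitive of size $\frac12$, we obtain
$$\Delta m\equiv m\otimes1,\qquad \Delta(m\xi_1)\equiv m\xi_1\otimes1+m\otimes\xi_1\pmod{F_n\otimes\Gamma}.$$
Thus the $F_n$ are subcomodules, and $F_{n+1}/F_n\cong\bigoplus_m\Sigma^{|m|}C$. Every even monomial other than $1$ has degree at least $3$. ∎

**Lemma 2.** *$L/k$ is built from $E$ in degrees $\ge2$.*

*Proof.* In degrees at most $1$, $\Gamma$ has basis $1,\tau_0$. So for homogeneous $x\in L$ we may write
$$\Delta x=x\otimes1+\partial x\otimes\tau_0+(\text{terms whose left factor has degree}\le|x|-2).\tag{4}$$
The map $\partial$ is a $k$-linear derivation, and (1) gives $\partial\xi_i=0$ and $\partial\tau_i=\xi_i$.

Thus $(L,\partial)$ is a Koszul complex. It is obtained by extension of scalars from the tensor product, over $i\ge1$, of the complexes
$$\mathbb F_2\{\xi_i^a,\ \xi_i^a\tau_i : a\ge0\},\qquad \partial(\xi_i^a\tau_i)=\xi_i^{a+1}.$$
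Each factor has homology $\mathbb F_2\{1\}$. By the Künneth formula, $L/k$ is extended from an acyclic complex of $\mathbb F_2$-vector spaces. That complex lies in degrees $\ge2$ and is finite-dimensional in each degree. Hence $L/k$ has a homogeneous $k$-basis
$$x_1,\ \partial x_1,\ x_2,\ \partial x_2,\ \dots\qquad\text{with } 3\le|x_1|\le|x_2|\le\cdots.$$

Let $G_j$ be the span of the first $j$ pairs. Then $G_{j-1}$ contains all elements of degree $\le|x_j|-2$, so (4) gives
$$\Delta(\partial x_j)\equiv\partial x_j\otimes1,\qquad\Delta x_j\equiv x_j\otimes1+\partial x_j\otimes\tau_0\pmod{G_{j-1}\otimes\Gamma}.$$
Thus the $G_j$ are subcomodules, and $G_j/G_{j-1}\cong\Sigma^{|x_j|-1}E$. ∎

## 4. Proof of the theorem

**Step 1: $H^{s,f}(Y)=0$ for $s<2f$.**

We induct on $f$. The case $f=0$ holds because $Y$ lies in nonnegative degrees. For $f>0$ we have $H^{s,f}(\Gamma)=0$, so the connecting map
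$$H^{s+1,f-1}(\Gamma/Y)\longrightarrow H^{s,f}(Y)$$
is surjective. By (3) and Lemma 1, $\Gamma/Y\cong(L/C)\otimes E$ is built from $Y$ in degrees $\ge3$. By (2) and the inductive hypothesis, the source vanishes when $s+1<2(f-1)+3$, that is, when $s<2f$.

**Step 2: If $M$ is built from $E$ in degrees $\ge d$, then $h_1\colon H^{s,f}(M)\to H^{s+1,f+1}(M)$ is injective for $s\le 2f+d-3$ and surjective for $s\le 2f+d$.**

The extension $0\to k\to C\to\Sigma^2k\to0$ represents $h_1=[\xi_1]$. After tensoring it with $M$, the connecting map is multiplication by $h_1$. So we have an exact sequence
$$H^{s+2,f}(M\otimes C)\to H^{s,f}(M)\xrightarrow{\,h_1\,}H^{s+1,f+1}(M)\to H^{s+1,f+1}(M\otimes C).$$
The comodule $M\otimes C$ is built from $E\otimes C\cong Y$ in degrees $\ge d$. By Step 1 and (2), the first group vanishes when $s+2<2f+d$. The last group vanishes when $s+1<2(f+1)+d$.

**Step 3: Passage from $L/k$ to $k$.**

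By (3), there is a short exact sequence $0\to L\to\Gamma\to\Sigma L\to0$. It shows that $H^{s,0}(L)$ embeds in $H^{s,0}(\Gamma)$, and that $H^{s,f-1}(L)$ surjects onto $H^{s,f}(L)$ for $f>0$. Hence $H^{s,f}(L)=0$ whenever $s\ne0$.

The sequence $0\to k\to L\to L/k\to0$ therefore gives isomorphisms
$$H^{s+1,f-1}(L/k)\cong H^{s,f}(k)\qquad(s>0),$$
which commute with multiplication by $h_1$.

By Lemma 2, Step 2 applies to $M=L/k$ with $d=2$. So, for $s>0$, multiplication by $h_1$ on $H^{s,f}(k)=\operatorname{Ext}_A^{s,f}$ is

- injective when $s+1\le2(f-1)-1$, that is, when $f\ge\frac12s+2$;
- surjective when $s+1\le2(f-1)+2$, that is, when $f\ge\frac12s+\frac12$.

This proves the theorem. ∎

## 5. Two remarks

**Modules free over $A(0)$.** Let $N$ be an $A$-module of finite type that lies in nonnegative degrees and is free over $A(0)$. Its dual has a basis of pairs $x_j,\partial x_j$. The last paragraph of the proof of Lemma 2 shows that this dual is built from $E$ in degrees $\ge0$. By Step 2, multiplication by $h_1$ on $\operatorname{Ext}_A^{s,f}(N,\mathbb M_2)$ is an isomorphism for $s<2f-2$ and a surjection for $s\le2f$. This recovers [GI, Proposition 7.2] for modules of finite type.

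**The classical line.** The proof works for any commutative $\mathbb F_2$-algebra $k$ in degree $0$ and any element $\tau\in k$. For $k=\mathbb F_2$ and $\tau=1$, the Hopf algebra $\Gamma$ is the classical dual Steenrod algebra. The region $0<s\le2f-4$, where $h_1$ is injective, is preserved by multiplication by $h_1$. The classical relation $h_1^4=0$ therefore forces Ext to vanish there. This is Adams's vanishing line, without his refinement according to the residue of $f$ modulo $4$.
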